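# A short proof of the spectral multiplier theorem on Hardy spaces associated with semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a non-negative self-adjoint operator with Gaussian heat kernel bounds on a doubling space of dimension $q$. Dziubański and Preisner proved that a multiplier $m(L)$ with more than $q/2$ derivatives maps $(1,2,1)$-atoms uniformly into the Hardy space $H^1_L$. We give a short, self-contained proof. Each dyadic piece of $m(L)$ is approximated by a series of heat operators, and this bounds the $L^2$ tails of its square function directly. The proof uses no multiplier kernels, wave equation, complex time, interpolation or molecules. The same argument proves the companion theorem for Davies–Gaffney estimates.

## 1. Introduction

### The theorem

Let $(\Omega,d,\mu)$ be a metric measure space whose balls have finite positive measure $V(x,r)=\mu(B(x,r))$. Assume that for some $q>0$,

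$$V(x,\theta r)\le C\theta^qV(x,r)\qquad(x\in\Omega,\ r>0,\ \theta\ge1).\tag{1}$$

Let $L$ be an injective, non-negative, self-adjoint operator on $L^2(\Omega)$. Put $T_t=e^{-tL}$ and $Q_t=t^2Le^{-t^2L}$. We say that $L$ has *Gaussian bounds* if $T_t$ has an integral kernel satisfying

$$|T_t(x,y)|\le \frac{C}{V(x,\sqrt t)}\,e^{-2c\,d(x,y)^2/t}\qquad(x,y\in\Omega,\ t>0)\tag{2}$$

for some $c>0$. We may and do take $c\le1$. Define

$$Sf(x)=\left(\int_0^\infty\!\int_{d(x,y)\le t}|Q_tf(y)|^2\,\frac{d\mu(y)}{V(x,t)}\,\frac{dt}{t}\right)^{1/2}.$$

The Hardy space $H^1_L$ is the completion of $\{f\in L^2:Sf\in L^1\}$ in the norm $\|Sf\|_1$.

For an integer $M\ge1$, a *$(1,2,M)$-atom* is a function $a=L^Mb$, with $b\in\mathcal D(L^M)$, such that for some ball $B=B(y_0,r)$,

$$\operatorname{supp}L^kb\subset B,\qquad \|(r^2L)^kb\|_2\le r^{2M}\mu(B)^{-1/2}\qquad(k=0,\dots,M).$$

Write $\|F\|_{W^{p,\alpha}}=\|(I-d^2/dx^2)^{\alpha/2}F\|_{L^p(\mathbb R)}$. For a bounded function $m$ on $(0,\infty)$, consider the condition

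$$\sup_{t>0}\|\eta(\cdot)\,m(t\,\cdot)\|_{W^{p,\alpha}}<\infty\qquad\text{for every }\eta\in C_c^\infty(\tfrac12,2).\tag{3}$$

We always have $\alpha>1/p$, and as usual $m$ denotes the continuous representative.

**Theorem 1** (Dziubański–Preisner [DP]). *Assume (1) and (2). Let $m$ satisfy (3) with $p=\infty$ and some $\alpha>q/2$. Then there is a constant $C$ such that every $(1,2,1)$-atom $a$ satisfies*

$$m(L)a\in H^1_L\qquad\text{and}\qquad\|m(L)a\|_{H^1_L}\le C.$$

### Earlier results and proofs

The proofs I know follow one of two routes.

*Through kernels.* The proof in [DP] starts from a theorem of Hebisch [H2, Theorem 2.10], which gives weighted $L^1$ bounds for the kernels of compactly supported multipliers. The threshold $q/2$ comes from that quoted theorem. The authors deduce bounds for the kernels of $(t^2L)^Ne^{-t^2L}m(L)$, then for non-tangential suprema of these kernels, and finally for $S$. Kernel bounds of the required kind also follow from Duong, Ouhabaz and Sikora [DOS, Lemma 4.3], whose proof uses complex-time heat kernel bounds and interpolation.

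*Through molecules.* This route needs only Davies–Gaffney estimates (see Section 5).

- A second theorem in [DP] treats (3) with $p=2$ and $\alpha>(q+1)/2$. It uses finite propagation speed for the wave equation and the molecular theory of Hofmann, Lu, Mitrea, Mitrea and Yan [HLMMY].
- Duong and Yan [DY], also using finite propagation speed, reached the threshold $q/2$ on $H^1_L$. They also treated Hardy spaces with exponent below one.
- Chen [C] combined finite propagation speed with a criterion from [DY] to obtain sharper results under restriction-type hypotheses.
- Kunstmann and Uhl [KU] treated Davies–Gaffney estimates of arbitrary order. They replace the wave equation by complex-time bounds, which rest on the Phragmén–Lindelöf theorem.

These arguments work with atoms or molecules of order greater than $q/4$. To deduce Theorem 1 from them in general, one also needs the fact that $(1,2,1)$-atoms are uniformly bounded in $H^1_L$ [HLMMY, Theorem 7.1]. Recent work on the Dunkl analogue [DH] likewise combines weighted kernel estimates with molecules.

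### What is new

The theorems in this note are known. The contribution is a proof that needs neither route. Proposition 4 below bounds the square function of one spectral piece using only the decay of the heat semigroup at the times $s^2,2s^2,3s^2,\dots$. It replaces both the kernel estimates and the molecular theory. Theorem 1 then follows from Cauchy–Schwarz and two geometric series. The same proposition gives the second theorem of [DP], which has a separate proof there.

Beyond the spectral theorem and elementary Fourier analysis, the proof uses only the Sobolev embedding on the line [BL, Chapter 6]:

$$\|F\|_{C^\beta(\mathbb R)}\le C\|F\|_{W^{p,\alpha}}\qquad\bigl(p\in\{2,\infty\},\ \ 0<\beta<\alpha-\tfrac1p,\ \ \beta\notin\mathbb N\bigr).\tag{4}$$

Here $C^\beta$ is the Hölder space of functions whose derivatives up to order $\lfloor\beta\rfloor$ are bounded, the last being Hölder continuous of exponent $\beta-\lfloor\beta\rfloor$.

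The individual devices are classical. The substitution $u=e^{-\lambda}$ and the power series of $e^{i\xi u}$ belong to the Dixmier–Hulanicki functional calculus; see [FS, Chapter 6] and [H1]. Jackson-type approximation by band-limited functions was used for multipliers by Alexopoulos [A1, A2], and the two devices have been combined before to estimate kernels, for example in [P]. Using $a$ at scales below $r$ and $b$ at scales above $r$ is as in [DP].

## 2. Tails

Fix a ball $B=B(y_0,r)$ and put $\rho(x)=\operatorname{dist}(x,B)$. For $R\ge0$ define the tail

$$N_R(f)=\|f\|_{L^2(\{\rho\ge R\})}.$$

Thus $N_R(f)\le N_0(f)=\|f\|_2$. Call $g$ *normalized* if $\operatorname{supp}g\subset B$ and $\|g\|_2\le\mu(B)^{-1/2}$.

The constants implied by $\lesssim$ depend only on the constants in the hypotheses and on fixed exponents and cut-off functions. They never depend on $B$.

We first record a consequence of Fubini's theorem. If $d(x,y)\le t$, then $\rho(y)\ge\rho(x)-t$ and $V(y,2t)\le V(x,3t)\lesssim V(x,t)$. The second inequality gives $\int_{d(x,y)\le t}V(x,t)^{-1}d\mu(x)\lesssim1$. Integrating first in $x$, we obtain

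$$N_R(Sf)^2\lesssim\int_0^\infty N_{(R-t)_+}(Q_tf)^2\,\frac{dt}{t}.\tag{5}$$

For $R=0$, the right side equals $\frac18\|f\|_2^2$ by the spectral theorem. So $S$ is bounded on $L^2$, and each map $f\mapsto N_R(Sf)$ is a continuous seminorm on $L^2$.

The Gaussian bound is used only in the next lemma.

**Lemma 2.** *Assume (2). If $g$ is normalized, then*

$$N_R(T_tg)\lesssim V(y_0,\sqrt t)^{-1/2}e^{-cR^2/t}\qquad(t>0,\ R\ge0).$$

*Proof.* Put $h(x,y)=V(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}$. By (1), $V(y,\sqrt t)\lesssim(1+d(x,y)/\sqrt t)^qV(x,\sqrt t)$, so

$$h(x,y)\lesssim V(y,\sqrt t)^{-1}e^{-c\,d(x,y)^2/(2t)}.$$

Split into the shells $j\le d(x,y)/\sqrt t<j+1$. The integral of $h$ in either variable is then $\lesssim\sum_{j\ge0}(j+1)^qe^{-cj^2/2}\lesssim1$. Moreover,

$$\int_Bh(x,y)\,d\mu(y)\lesssim\frac{\mu(B)}{V(y_0,\sqrt t)}.$$

Indeed, if $\sqrt t\le r$, the right side is at least $1$. If $\sqrt t>r$ and $y\in B$, then $V(y_0,\sqrt t)\le V(y,2\sqrt t)\lesssim V(y,\sqrt t)$, so $h(x,y)\lesssim V(y_0,\sqrt t)^{-1}$.

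For $\rho(x)\ge R$, (2) and Cauchy–Schwarz now give

$$|T_tg(x)|^2\lesssim e^{-2cR^2/t}\left(\int_Bh(x,y)|g(y)|\,d\mu(y)\right)^2\lesssim\frac{e^{-2cR^2/t}\mu(B)}{V(y_0,\sqrt t)}\int h(x,y)|g(y)|^2\,d\mu(y).$$

Integrate in $x$ and use $\mu(B)\|g\|_2^2\le1$. ∎

## 3. One spectral piece

Throughout this section, $\beta>0$ is not an integer, and $F$ is a function on $\mathbb R$ with

$$\operatorname{supp}F\subset[\tfrac12,2],\qquad\|F\|_{C^\beta}\le1.$$

All estimates are uniform in $F$.

**Lemma 3.** *For every real $n>0$ there is a decomposition*

$$F(\lambda)=E(\lambda)e^{-\lambda}+\sum_{k\ge1}\gamma_ke^{-k\lambda}\qquad(\lambda\ge0),$$

*where $E$ is continuous, $\|E\|_\infty\lesssim n^{-\beta}$ and $|\gamma_k|\lesssim n^k/k!$. The constants do not depend on $n$ or $k$.*

*Proof.* Put $G(u)=F(-\log u)/u$ for $u>0$, and $G(u)=0$ otherwise. Then $G$ is supported in $[e^{-2},e^{-1/2}]$ and $\|G\|_{C^\beta}\lesssim1$. In particular, $\|\widehat G\|_\infty\lesssim1$.

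Fix a Schwartz function $\phi$ such that $\widehat\phi$ is supported in $[-1,1]$ and equals $1$ near $0$. Set

$$G_n(u)=\int_{\mathbb R}G(u-w/n)\phi(w)\,dw=\frac1{2\pi}\int_{-n}^n\widehat G(\xi)\,\widehat\phi(\xi/n)\,e^{i\xi u}\,d\xi .$$

The function $\phi$ has integral $1$, and all its higher moments vanish. Taylor's formula in the first integral therefore gives

$$\|G-G_n\|_\infty\lesssim\int_{\mathbb R}|w/n|^\beta|\phi(w)|\,dw\lesssim n^{-\beta}.$$

Expanding $e^{i\xi u}$ in the second integral gives

$$G_n(u)=\sum_{k\ge1}\gamma_ku^{k-1},\qquad|\gamma_k|\lesssim\int_0^n\frac{\xi^{k-1}}{(k-1)!}\,d\xi=\frac{n^k}{k!}.$$

Since $F(\lambda)=e^{-\lambda}G(e^{-\lambda})$, we may take $E(\lambda)=(G-G_n)(e^{-\lambda})$. ∎

**Proposition 4.** *Let $g\in L^2$, $s>0$, $A>0$ and $0<c\le1$. Suppose that*

$$N_R(T_{ks^2}g)\le A\,e^{-cR^2/(ks^2)}\qquad(R\ge0,\ k=1,2,\dots).\tag{6}$$

*Then*

$$N_R\bigl(SF(s^2L)g\bigr)\lesssim A\,(1+R/s)^{-\beta}\qquad(R\ge0).$$

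*Proof.* Put $v=R/s$. By Lemma 3 and the spectral theorem,

$$F(s^2L)g=E(s^2L)T_{s^2}g+\sum_{k\ge1}\gamma_kT_{ks^2}g,$$

and the series converges absolutely in $L^2$. The first term has $L^2$ norm $\lesssim An^{-\beta}$, by (6) with $k=1$ and $R=0$.

For the series, $(v-k)^2\ge0$ and $c\le1$ give $cv^2/k\ge2cv-k$. Hence

$$N_R\bigl(F(s^2L)g\bigr)\lesssim An^{-\beta}+A\sum_{k\ge1}\frac{n^k}{k!}\,e^{k-2cv}\le A\bigl(n^{-\beta}+e^{en-2cv}\bigr).$$

Choose $n=c(1+v)/e$. The last exponential becomes $e^{c(1-v)}$, so

$$N_R\bigl(F(s^2L)g\bigr)\lesssim A(1+R/s)^{-\beta}\qquad(R\ge0).\tag{7}$$

To insert $S$, observe that

$$Q_{s\tau}F(s^2L)=H_\tau(s^2L),\qquad H_\tau(\lambda)=\tau^2\lambda e^{-\tau^2\lambda}F(\lambda).$$

On $[\frac13,3]$, the function $\tau^2\lambda e^{-\tau^2\lambda}$ and each of its $\lambda$-derivatives are $O(\tau^2e^{-\tau^2/4})$, uniformly in $\tau>0$. So $H_\tau$ is supported in $[\frac12,2]$ and $\|H_\tau\|_{C^\beta}\lesssim\tau^2e^{-\tau^2/4}$.

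Apply (5) with $t=s\tau$, and then (7) to the appropriate multiple of $H_\tau$. Since $1+v\le(1+\tau)(1+(v-\tau)_+)$, we get

$$\begin{aligned}
N_R\bigl(SF(s^2L)g\bigr)^2&\lesssim A^2\int_0^\infty\frac{\tau^4e^{-\tau^2/2}}{(1+(v-\tau)_+)^{2\beta}}\,\frac{d\tau}{\tau}\\
&\le\frac{A^2}{(1+v)^{2\beta}}\int_0^\infty\tau^3(1+\tau)^{2\beta}e^{-\tau^2/2}\,d\tau .
\end{aligned}$$

The last integral is finite. ∎

## 4. Proof of Theorem 1

Choose $\varepsilon\in(0,2)$ such that $\beta=q/2+\varepsilon$ is less than $\alpha$ and is not an integer. Let $a=Lb$ be a $(1,2,1)$-atom with ball $B=B(y_0,r)$. Both $a$ and $r^{-2}b$ are normalized. Put $f=m(L)a\in L^2$. We must show that $\|Sf\|_1\lesssim1$.

**Near the ball.** The set $\{\rho<r\}$ lies in $B(y_0,2r)$, so

$$\int_{\rho<r}Sf\,d\mu\le V(y_0,2r)^{1/2}\|Sf\|_2\lesssim\mu(B)^{1/2}\|m\|_\infty\|a\|_2\lesssim1.\tag{8}$$

**Spectral pieces.** Fix a non-negative $\psi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\psi(2^j\lambda)=1$ for $\lambda>0$. Let $s$ run over the numbers $2^{j/2}r$, $j\in\mathbb Z$, and put

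$$F_s(\lambda)=\psi(\lambda)\,m(\lambda/s^2),\qquad \widetilde F_s(\lambda)=\lambda F_s(\lambda).$$

These functions are supported in $[\frac12,2]$. By (3) and (4), they are bounded in $C^\beta$ uniformly in $s$. By the spectral theorem, $f=\sum_sf_s$ in $L^2$, where

$$f_s=F_s(s^2L)a=(r/s)^2\,\widetilde F_s(s^2L)(r^{-2}b).$$

Since $V(y_0,\sqrt k\,s)\ge V(y_0,s)$, Lemma 2 shows that $a$ and $r^{-2}b$ satisfy (6) with $A=CV(y_0,s)^{-1/2}$. Apply Proposition 4 to both expressions for $f_s$ and keep the better bound:

$$N_R(Sf_s)\lesssim\min\{1,(r/s)^2\}\,V(y_0,s)^{-1/2}(1+R/s)^{-\beta}.\tag{9}$$

**Away from the ball.** Let $R\ge r$. The set $\{\rho<2R\}$ lies in $B(y_0,3R)$, and (1) gives

$$V(y_0,3R)\lesssim(1+R/s)^qV(y_0,s)\qquad\text{for every }s>0.$$

Also $N_R(Sf)\le\sum_sN_R(Sf_s)$, because $N_R(S\,\cdot)$ is a continuous seminorm on $L^2$. Cauchy–Schwarz and (9) give

$$\begin{aligned}
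\int_{R\le\rho<2R}Sf\,d\mu&\le V(y_0,3R)^{1/2}\sum_sN_R(Sf_s)\\
&\lesssim\sum_s\min\{1,(r/s)^2\}\,(s/R)^{\varepsilon}\\
&=(r/R)^\varepsilon\sum_{j\in\mathbb Z}\min\{1,2^{-j}\}\,2^{j\varepsilon/2}\ \lesssim\ (r/R)^\varepsilon .
\end{aligned}$$

The last series converges because $0<\varepsilon<2$. Summing over $R=r,2r,4r,\dots$ and adding (8) gives $\|Sf\|_1\lesssim1$. ∎

## 5. The Davies–Gaffney case

This section is not needed for Theorem 1. We say that $L$ satisfies *Davies–Gaffney estimates* if, for some $C$ and some $c\in(0,1]$,

$$|\langle T_tf_1,f_2\rangle|\le Ce^{-4c\operatorname{dist}(U_1,U_2)^2/t}\|f_1\|_2\|f_2\|_2\tag{10}$$

whenever $t>0$, the sets $U_1,U_2$ are open, and $\operatorname{supp}f_i\subset U_i$.

**Theorem 5** (cf. [DP], [DY]). *Assume (1) and (10), and let $M>q/4$ be an integer. Let $m$ satisfy (3), either with $p=\infty$ and $\alpha>q/2$, or with $p=2$ and $\alpha>(q+1)/2$. Then $\|m(L)a\|_{H^1_L}\le C$ for every $(1,2,M)$-atom $a$.*

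The second theorem of [DP] is the case $p=2$, with $2M$ in place of $M$.

*Proof.* Choose a non-integer $\beta$ with $q/2<\beta<\min\{\alpha-1/p,\,2M\}$. Let $a=L^Mb$ be an atom with ball $B=B(y_0,r)$. Define $f$, $F_s$ and $f_s$ as in Section 4, and now put $\widetilde F_s(\lambda)=\lambda^MF_s(\lambda)$. By (3) and (4), $F_s$ and $\widetilde F_s$ are uniformly bounded in $C^\beta$. We have

$$f_s=F_s(s^2L)a=(r/s)^{2M}\,\widetilde F_s(s^2L)(r^{-2M}b),$$

and both $a$ and $r^{-2M}b$ are normalized.

Every normalized $g$ satisfies (6) with $A=C\mu(B)^{-1/2}$. For $R>0$ this follows from (10) with $U_1=B$ and $U_2=\{\rho>R/2\}$. For $R=0$ it holds because $T_t$ is a contraction. Since $0<\beta<2M$, Proposition 4 gives, for $R\ge r$,

$$N_R(Sf)\lesssim\mu(B)^{-1/2}\sum_s\min\{1,(r/s)^{2M}\}(s/R)^\beta\lesssim\mu(B)^{-1/2}(r/R)^\beta.$$

By Cauchy–Schwarz and (1), $\int_{R\le\rho<2R}Sf\,d\mu\lesssim(r/R)^{\beta-q/2}$. Sum over $R=r,2r,4r,\dots$ and add (8), whose proof is unchanged. ∎

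**Remark (from atoms to all of $H^1_L$).** Both theorems concern atoms, and their proofs use no atomic decomposition. Boundedness on the whole space follows in the standard way from this result of [HLMMY, Chapter 4]. Assume (1) and (10), and let $M>q/4$. Then every $f\in L^2$ with $Sf\in L^1$ is an $L^2$-convergent sum $\sum_j\lambda_ja_j$ of multiples of $(1,2,M)$-atoms, with $\sum_j|\lambda_j|\lesssim\|Sf\|_1$.

Since $Sm(L)$ is sublinear and bounded on $L^2$, we have $Sm(L)f\le\sum_j|\lambda_j|\,Sm(L)a_j$ almost everywhere. Theorem 5 then gives $\|Sm(L)f\|_1\lesssim\|Sf\|_1$, so $m(L)$ extends uniquely to a bounded operator on $H^1_L$. This includes the Gaussian case, because (2) implies (10), with a smaller $c$, by Schur's test.
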